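\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{cor}{Corollary}
\newtheorem{prop}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem*{remks}{Remarks}
\newtheorem*{ques}{Questions}
\def\R{\mathbb{R}}
\def\T{\mathbb{T}}
\def\cD{\mathcal{D}}
\def\cK{\mathcal{K}}
\def\cS{\mathcal{S}}
\def\eps{\varepsilon}
\def\Id{\mathbf{1}}
\DeclareMathOperator{\dist}{dist}

\title[A criterion for the $C^2$-convergence]{A criterion for the $C^2$-convergence to weak K.A.M. solutions, and the case of surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Arnaud and Su proved that the second derivatives of three kinds of approximate solutions converge in $L^1$ to those of a weak K.A.M. solution, if this solution is $C^1$ and upper Green regular. We show that
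\begin{enumerate}
\item the $C^1$ hypothesis is not needed, on any closed manifold;
\item upper Green regularity is equivalent to this convergence for the Lax-Oleinik semi-group, uniformly on the basin of the solution;
\item on surfaces, neither hypothesis is needed if the Hamiltonian is $C^{5,1}$.
\end{enumerate}
The last statement fails in the class $C^{5,\beta}$ for every $\beta<1$, and it fails for smooth Hamiltonians on every manifold of dimension at least three. We also answer a question of Arnaud and Su by giving a smooth solution that is upper but not lower Green regular.
\end{abstract}

\maketitle

\section{Introduction}

Let $M$ be a closed connected Riemannian manifold of dimension $d$. Let $H:T^*M\to\R$ be a Tonelli Hamiltonian, that is, a $C^2$ function that is superlinear in the fibers and satisfies $H_{pp}>0$. We denote its Lagrangian by $L$, and we add a constant so that its Ma\~n\'e critical value is $0$. For $\lambda\geq0$ and $v\in C^0(M,\R)$, put
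\begin{equation}\label{ELO}
T^{H,\lambda}_tv(x)=\min_{\gamma(0)=x}\Big(e^{-\lambda t}v(\gamma(-t))+\int_{-t}^0e^{\lambda s}L(\gamma,\dot\gamma)\,ds\Big),\qquad T_t=T_t^{H,0}.
\end{equation}
The weak K.A.M. solutions are the fixed points of the Lax-Oleinik semi-group $(T_t)$. They are also the viscosity solutions of $H(x,du)=0$, see \cite{Fa08}. Such solutions arise as uniform limits of
\begin{enumerate}
\item the solutions of $\lambda u_\lambda+H(x,du_\lambda)=0$, when $\lambda\to0^+$ \cite{DFIZ};
\item the functions $T_tv$, for any continuous $v$, when $t\to+\infty$ \cite{Fa98};
\item convergent sequences of weak K.A.M. solutions for cohomology classes $c\to0$.
\end{enumerate}
In each case the graphs of the differentials converge for the Hausdorff distance \cite{A05,AS}. Our subject is the behavior of the second derivatives. All these functions are semi-concave, so they have a Hessian $D^2$ almost everywhere, and one can set
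\[
d_{2,1}(u,v)=\int_M\|D^2u(x)-D^2v(x)\|\,dx .
\]

Let $(\varphi_t)$ be the Hamiltonian flow, and let $G_s(z)$ be the image by $D\varphi_s$ of the vertical subspace at $\varphi_{-s}(z)$. We identify a Lagrangian subspace that is transverse to the vertical with its height, the quadratic form of which it is the graph in the Levi-Civita splitting. If $u$ is a weak K.A.M. solution and $z=(x,du(x))$, then $G_s(z)$ decreases, as $s\to+\infty$, to the Green bundle $G_+(z)$. When the positive orbit has no conjugate points, $G_-(z)$ is the limit as $s\to-\infty$.

\begin{definition}[\cite{AS}]
A weak K.A.M. solution $u$ is \emph{upper Green regular} if $D^2u(x)=G_+(x,du(x))$ for almost every $x$. \emph{Lower Green regularity} is defined in the same way with $G_-$.
\end{definition}

The main results of Arnaud and Su \cite[Theorems 3--5]{AS}, stated on $\T^d$, say that the three families above converge for $d_{2,1}$ if their limit is both $C^1$ and upper Green regular. We know of no later improvement; recent work such as \cite{CZ} concerns the rate of the uniform convergence. The $C^1$ hypothesis is a severe one. For a mechanical Hamiltonian whose potential has a single maximum point, no solution is $C^1$, because a $C^1$ function has at least two critical points.

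We first remove this hypothesis. The following notion contains the three problems and also allows $H$ to vary.

\begin{definition}
Let $u$ be a weak K.A.M. solution. A sequence $(u_n)$ that converges uniformly to $u$ is an \emph{approximating sequence} if there are Tonelli Hamiltonians $H_n\to H$ in the compact-open $C^2$ topology, and numbers $\lambda_n\geq0$ tending to $0$, with the following property. For every $t\geq1$ there are continuous functions $v_n$, converging uniformly to $u$, such that $u_n=T_t^{H_n,\lambda_n}v_n$ for large $n$.
\end{definition}

In problems (1) and (3) one takes $v_n=u_n$, and in (2) one takes $v_n=T_{t_n-t}v$. In (3), $H_n(x,p)=H(x,p+\eta_{c_n})-\alpha(c_n)$, where the smooth closed form $\eta_c$ represents $c$ and depends linearly on it, and $\alpha(c)$ is the critical value.

\begin{theorem}\label{Tconv}
Let $u$ be an upper Green regular weak K.A.M. solution. Then every approximating sequence satisfies
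\[
\lim_{n\to\infty}d_{2,1}(u_n,u)=0 .
\]
Moreover, all the minors converge: $\wedge^kD^2u_n\to\wedge^kD^2u$ in $L^1$ for $1\leq k\leq d$.
\end{theorem}

The remaining hypothesis is necessary. We call $\cS(u)=\{v\in C^0(M,\R): T_tv\to u\}$ the \emph{basin} of $u$.

\begin{theorem}\label{Tiff}
For a weak K.A.M. solution $u$, the following are equivalent.
\begin{itemize}
\item[(i)] $u$ is upper Green regular.
\item[(ii)] $d_{2,1}(u_n,u)\to0$ for every approximating sequence.
\item[(iii)] $\sup_{v\in\cS(u)}d_{2,1}(T_tv,u)\to0$ when $t\to+\infty$.
\end{itemize}
If $d\leq2$, or if the projected Aubry set has measure zero, they are also equivalent to
\begin{itemize}
\item[(iv)] $d_{2,1}(T_tv,u)\to0$ for each $v\in\cS(u)$.
\end{itemize}
\end{theorem}

We next determine when (i) is automatic. This was known for the $C^1$ solutions on $\T^2$ whose graph contains only hyperbolic equilibria, see \cite{A08} and \cite[\S4.1]{AS}. Put
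\[
V(x)=L(x,0)=-\min_pH(x,p)\geq0,\qquad F=\{V=0\}.
\]

\begin{theorem}\label{Tsurf}
Every weak K.A.M. solution is upper Green regular in each of the following cases:
\begin{itemize}
\item[(a)] $d=1$;
\item[(b)] $d=2$ and $F$ is contained in a countable union of $C^1$ curves;
\item[(c)] $d=2$ and $H$ is locally $C^{5,1}$.
\end{itemize}
\end{theorem}

\begin{cor}\label{Csurf}
For every locally $C^{5,1}$ Tonelli Hamiltonian on a closed surface, the three families (1), (2) and (3) converge for $d_{2,1}$, with no assumption on their limit.
\end{cor}

Both the regularity and the dimension in this corollary are optimal.

\begin{theorem}\label{Tsharp}
\begin{itemize}
\item[(a)] On every closed surface and for every $\beta\in(0,1)$, there are a mechanical Hamiltonian of class $C^{5,\beta}$, a $C^3$ weak K.A.M. solution $u$ and $v\in\cS(u)$ such that $D^2T_tv$ does not converge in measure to $D^2u$.
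\item[(b)] On every closed manifold of dimension $d\geq3$, there is a $C^\infty$ Tonelli Hamiltonian for which the Hessians do not converge in measure to the Hessian of the limit, both in problem (1) and, for some $v$, in problem (2). On $\T^d$, it can be chosen so that the same happens in problem (3).
\end{itemize}
\end{theorem}

A counter-example for problem (2), on the unit tangent bundle of a negatively curved surface, was given in \cite[\S4.3]{AS}. By a recent theorem of Du, Su and Thieullen \cite{DST}, such examples are exceptional in the $C^2$ topology.

\begin{cor}\label{Cgen}
In any dimension, for $f$ in an open and dense subset of $C^2(M,\R)$, every weak K.A.M. solution of $H+f$ satisfies the conclusion of Theorem~\ref{Tconv}.
\end{cor}

Finally, we answer the question raised in the introduction of \cite{AS}.

\begin{prop}\label{Pques}
There is a smooth Tonelli Hamiltonian on $T^*\T^3$ with a smooth weak K.A.M. solution that is upper but not lower Green regular.
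\end{prop}

\begin{remks}
\begin{itemize}
\item As in \cite{AS}, the Green bundles bound the Hessians from above. The lower bound, for which \cite{AS} uses the $C^1$ hypothesis, comes here from the Jacobian of the backward characteristic map. Volume estimates for that map were used for SBV regularity in \cite{BDR}. Strong convergence of Hessians was derived from that of their determinants, for the Monge-Amp\`ere equation, in \cite{DF}.
\item The return argument in Step 1 of the proof of Theorem~\ref{Tsurf} is Arnaud's \cite{A08}. The new part deals with the orbits that come from degenerate equilibria. Sorting the zeros of $V$ by their order is the classical device of the Morse-Sard theorem; see \cite{FFR} for such arguments in weak K.A.M. theory.
\item The use of a Ma\~n\'e Lagrangian and of cones in Theorem~\ref{Tsharp}(b) follows \cite[\S4.3]{AS}.
\end{itemize}
\end{remks}

We leave two points unsettled.

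\begin{ques}
Does (iv) imply (i) when $d\geq3$ and the Aubry set has positive measure? When $d\geq3$, is upper Green regularity generic in the $C^\infty$ topology?
\end{ques}

\subsection{Notations}
We write $\pi:T^*M\to M$ for the projection, $|E|$ for the volume of $E\subset M$, and $\Id$ for the metric seen as a quadratic form. The letters $c,C$ denote positive constants when they occur in estimates. The convergence for $d_{2,1}$ of an approximating sequence does not depend on the metric, since $du_n\to du$ boundedly almost everywhere.

\section{Basic facts about the Lax-Oleinik semi-groups}

\subsection{Semi-concave functions}\label{sssc}
A semi-concave function $v$ is Lipschitz, and $dv$ is continuous on its domain $\cD(v)$. If uniformly semi-concave functions $v_n$ converge uniformly to $v$, and $x_n\in\cD(v_n)$ tends to $x\in\cD(v)$, then $dv_n(x_n)\to dv(x)$ \cite{CS}.

By Alexandrov's theorem \cite[Theorem 13.51]{RW}, there is a Borel set $R(v)\subset\cD(v)$ of full measure at whose points $dv$ is differentiable relative to $\cD(v)$. For $x\in R(v)$, the graph of $dv$ has a tangent plane $\Pi_v(x)$, whose height is $D^2v(x)$. If $W\subset T^*M$ is a $d$-dimensional $C^1$ submanifold, then
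\begin{equation}\label{Edens}
\Pi_v(x)=T_{(x,dv(x))}W\quad\text{for almost every $x$ such that }(x,dv(x))\in W,
\end{equation}
because this holds at density points. Taking countable unions, we may allow $W$ to be injectively immersed.

\subsection{A priori compactness}\label{ssapriori}
The following facts are standard, see \cite[\S2]{AS} and \cite{Be08,Fa08}. They hold for $t\geq1$, for $v_0$ continuous, and for $(H',\lambda)$ close to $(H,0)$ with $H'$ Tonelli and $\lambda\geq0$.
\begin{itemize}
\item The minimizers for $v=T_t^{H',\lambda}v_0$ are projections of orbits of the flow $\varphi=\varphi^{H',\lambda}$ of $\dot x=H'_p$, $\dot p=-H'_x-\lambda p$. These orbits lie in a fixed compact set $\cK$.
\item The functions $v$ are uniformly Lipschitz and uniformly semi-concave. In particular $D^2v\leq K\Id$ for a fixed $K$. The minimal actions $a_t(y,x)$ of $L$ in time $t\geq1$ are uniformly Lipschitz.
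\item If $x\in\cD(v)$, the minimizer ending at $x$ is unique, and its orbit ends at $(x,dv(x))$.
\item Two minimizers for $v$ that meet at a time in $(-t,0)$ coincide.
\end{itemize}

\subsection{The backward maps}\label{ssback}
For such a function $v$ and for $0<s<t$, define
\[
\Phi_s(x)=\pi\circ\varphi_{-s}(x,dv(x)),\qquad x\in\cD(v).
\]
This map is continuous and injective. At $x\in R(v)$ it has a derivative $Y_s(x)$, and we put $J_s=|\det Y_s|$. The area formula \cite[3.1.8 and 3.2.5]{Fe} gives, for Borel $E\subset R(v)$ and Borel $f\geq0$,
\begin{equation}\label{Earea}
\int_Ef(\Phi_s(x))\,J_s(x)\,dx=\int_{\Phi_s(E)}f .
\end{equation}

For a weak K.A.M. solution $u$, the minimizers are the calibrated curves, and their orbits lie in $\{H=0\}$. The maps $\Phi_s$, $s\geq0$, form a semi-group on $\cD(u)$, and
\begin{equation}\label{Einv}
\varphi_{-s}(x,du(x))=(\Phi_s(x),du(\Phi_s(x))).
\end{equation}
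Let $A_s$ be the set of the initial points of the calibrated curves of duration $s$. These compact sets decrease with $s$. For every $s>0$, we have $A_s\subset\cD(u)$ and $du$ is Lipschitz on $A_s$ \cite[\S4.11]{Fa08}.

\section{Green bundles}

\subsection{Green bundles, second derivatives and Jacobians}
Let $v=T_t^{H',\lambda}v_0$, $x\in R(v)$ and $z=(x,dv(x))$. By \cite[\S3.1 and \S3.3]{AS}, for $0<s<t$ the space $G_s(z)$ associated with $\varphi^{H',\lambda}$ is transverse to the vertical and strictly decreasing in $s$, and
\begin{equation}\label{Ecomp}
D^2v(x)<G_s(z).
\end{equation}
Moreover, for the flow of $H$, $sG_s\to H_{pp}^{-1}$ uniformly on $\cK$ when $s\to0^+$.

The kernel of $D(\pi\circ\varphi_{-s})(z)$ is $G_s(z)$. Hence the restriction $b_s(z)$ of this map to the vertical is invertible. The lifts of $\zeta\in T_xM$ to $\Pi_v(x)$ and to $G_s(z)$ differ by the vertical vector $(D^2v(x)-G_s(z))\zeta$. Therefore
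\begin{equation}\label{Ejac}
Y_s=-b_s\,(G_s-D^2v),\qquad J_s=|\det b_s|\,\det(G_s-D^2v)>0 .
\end{equation}

\subsection{An integral criterion}
Let $u$ be a weak K.A.M. solution, and let
\[
B=\{x\in R(u):D^2u(x)\neq G_+(x,du(x))\}.
\]
Thus $u$ is upper Green regular if and only if $|B|=0$. For $x\in R(u)$ and $\xi\in T_x^*M$, we write $\xi_s=\xi\circ Y_s(x)^{-1}$. The next statement rests on the classical integral formula for Jacobi fields without conjugate points, see for instance \cite{CI}.

\begin{prop}\label{Pcrit}
A point $x\in R(u)$ belongs to $B$ if and only if $\int_0^\infty\|\xi_s\|^2ds<\infty$ for some $\xi\neq0$. For such a $\xi$, $\|\xi_s\|\to0$. In particular $x\notin B$ if $(Y_s(x))_{s\geq0}$ is bounded.
\end{prop}

\begin{proof}
Use dual coordinates near $\Phi_s(x)$. Write the restrictions of $D\varphi_{-s}$ to $\Pi_u(x)$ and to the vertical as $(Y,P)$ and $(b,e)$. Then
\[
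Y'=-H_{px}Y-H_{pp}P,\qquad b'=-H_{px}b-H_{pp}e .
\]
Since the flow is symplectic, $Y^TP=P^TY$ and $Y^Te-P^Tb$ is the identity. Hence
\[
(-Y^{-1}b)'=Y^{-1}H_{pp}(e-PY^{-1}b)=Y^{-1}H_{pp}(Y^{-1})^T .
\]
As $b_0=0$, \eqref{Ejac} gives
\[
(G_s-D^2u(x))^{-1}(\xi,\xi)=\int_0^sH_{pp}(\xi_r,\xi_r)\,dr .
\]
A decreasing family of positive definite forms tends to $0$ if and only if the inverse forms tend to $+\infty$ at every $\xi\neq0$. Since $H_{pp}$ is bounded above and below on $\{H=0\}$, the equivalence follows.

For $s\geq1$, $\Phi_s$ takes its values in $A_1$, where $du$ is Lipschitz. Differentiating \eqref{Einv} at $x$, we see that $PY^{-1}$ is bounded for $s\geq1$. By the equation for $Y$, $\log\|\xi_s\|$ is then Lipschitz on $[1,\infty)$. So $\|\xi_s\|\to0$ if it is square integrable.
\end{proof}

\subsection{The equilibria}
For $x\in\cD(u)$, let $X_s=H_p(\varphi_{-s}(x,du(x)))$ be the velocity of the calibrated curve at $\Phi_s(x)$. On the compact and fiberwise convex set $\{H\leq0\}$, $H_{pp}$ is bounded above and below. Hence
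\begin{equation}\label{Espeed}
c\,V(\Phi_s(x))\leq\|X_s\|^2\leq C\,V(\Phi_s(x)).
\end{equation}
As $V$ is nonnegative and $C^2$, we have $\|dV\|\leq C\sqrt V$. Consequently
\begin{equation}\label{Egron}
\Big|\frac d{ds}V(\Phi_s(x))\Big|\leq C\,V(\Phi_s(x)).
\end{equation}
So $\Phi_s$ fixes the points of $F$ and sends no other point to $F$. At a density point of $F$ that lies in $R(u)$, every $Y_s$ is the identity. Proposition~\ref{Pcrit} gives
\begin{equation}\label{EBF}
|B\cap F|=0 .
\end{equation}
Finally, differentiating $H(\cdot,du)=0$ at $x\in R(u)$ shows that the Hamiltonian vector field belongs to $\Pi_u(x)$. Therefore
\begin{equation}\label{EYX}
Y_sX_0=X_s .
\end{equation}

\section{Examples and counter-examples}

The proofs of Theorems~\ref{Tconv} and \ref{Tiff} are postponed to Sections~\ref{Sconv} and \ref{Sconverse}. From the present section they use only Step 1 below.

\subsection{Upper Green regularity in dimensions one and two}\label{sssurf}
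We prove Theorem~\ref{Tsurf}; Corollary~\ref{Csurf} then follows from Theorem~\ref{Tconv}. If $d=1$ and $x\in R(u)\setminus F$, then $Y_s(x)$ is bounded by \eqref{EYX}. With \eqref{EBF}, this proves (a).

Let $d=2$ and $x\in B\setminus F$, and take $\xi$ as in Proposition~\ref{Pcrit}. Since $\xi(X_0)=\xi_s(X_s)\to0$, we have $\xi_s(X_s)=0$ for all $s$. Let
\[
\tau_s=J_s/\|X_s\|,
\]
which measures the expansion of $\Phi_s$ transversally to the orbit. Computing $\det Y_s$ in orthonormal frames whose first vectors are parallel to $X_0$ and $X_s$, we find that $\tau_s\|\xi_s\|$ is constant. Thus
\begin{equation}\label{Etau}
\int_0^\infty\tau_s^{-2}\,ds<\infty\quad\text{and}\quad\tau_s\to+\infty\qquad\text{on }B\setminus F .
\end{equation}

\smallskip\noindent
\textbf{Step 1.} \emph{For any $C^2$ Tonelli Hamiltonian on a surface, $V(\Phi_s(x))\to0$ for almost every $x\in B$.}

Fix $\eps>0$ and let $O=\{V>\eps\}$. Let $E$ be the set of the $x\in B\cap O$ that return to $O$ at infinitely many integer times, and let $0<n_1(x)<n_2(x)<\cdots$ be all these times.

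The $k$-th return map is injective on $E$. Indeed, suppose that $x$ and $x'$ have the same image and that $m=n_k(x')-n_k(x)\geq0$. Then $x=\Phi_m(x')$. If $m>0$, then $x'$ returns more than $k$ times up to time $n_k(x')$, which is absurd.

By \eqref{Earea}, $\int_EJ_{n_k(x)}(x)\,dx\leq|M|$. The integrand tends to $+\infty$ with $k$, by \eqref{Espeed} and \eqref{Etau}. Fatou's lemma gives $|E|=0$. Letting $\eps\to0$ proves the claim along the integers, and \eqref{Egron} extends it to all times.

\smallskip\noindent
\textbf{Step 2.} \emph{The orbits converge.}

Assume from now on that $|B|>0$. By Egorov's theorem there is a compact set $E\subset B\setminus F$, with $|E|>0$, on which $V\circ\Phi_s\to0$ uniformly. There is then $T$ such that $\Phi_s(E)\cap E=\emptyset$ for $s\geq T$. By injectivity, for each $y$ the set $\{s:y\in\Phi_s(E)\}$ has diameter at most $T$. Integrating \eqref{Earea} in $s$, we obtain
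\begin{equation}\label{Eflux}
\int_E\int_0^\infty f(\Phi_s(x))\,J_s(x)\,ds\,dx\leq T\int_Mf\qquad(f\geq0).
\end{equation}
With $f=1$, this shows that $\int_0^\infty J_s\,ds<\infty$ for almost every $x\in E$. For such an $x$, H\"older's inequality and \eqref{Etau} give
\begin{equation}\label{Eholder}
\int_0^\infty\|X_s\|^{2/3}ds\leq\Big(\int_0^\infty\tau_s^{-2}ds\Big)^{1/3}\Big(\int_0^\infty J_s\,ds\Big)^{2/3}<\infty .
\end{equation}
As $X_s$ is bounded, the curve $s\mapsto\Phi_s(x)$ has finite length. It converges to a point $\omega(x)\in F$, which it never reaches.

\smallskip\noindent
\textbf{Step 3.} \emph{In cases (b) and (c), the points $\omega(x)$ lie in a countable union of compact $C^1$ arcs.}

Only case (c) needs a proof. The minimum point $p_0(y)$ of $H(y,\cdot)$ is $C^{4,1}$ in $y$, and $dV=-H_x(\cdot,p_0)$ in coordinates. So $V$ is $C^{5,1}$.

Suppose that all the derivatives of $V$ of order at most $5$ vanish at $\omega(x)$, and put $r_s=\dist(\Phi_s(x),\omega(x))>0$. Then $V(\Phi_s(x))\leq Cr_s^6$, so that $\|X_s\|\leq Cr_s^3$. For almost every $s$,
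\[
\Big|\frac d{ds}\log r_s\Big|\leq\frac{\|X_s\|}{r_s}\leq C\|X_s\|^{2/3}.
\]
By \eqref{Eholder}, $\log r_s$ is bounded, which contradicts $r_s\to0$.

Hence, in a chart of a fixed finite atlas, some partial derivative of $V$ of order between $0$ and $4$ vanishes at $\omega(x)$ and has a nonzero differential there. The regular zeros of these finitely many $C^1$ functions are covered by countably many compact $C^1$ arcs.

\smallskip\noindent
\textbf{Step 4.} \emph{Almost no point of $E$ converges to a given compact $C^1$ arc $\Gamma$.}

Let $f_r$ be $1/r$ times the indicator function of the $r$-neighborhood of $\Gamma$. Then $\int_Mf_r\leq C$ for small $r$. Suppose that $\omega(x)\in\Gamma$. For small $r$, let $s(r)$ be the last time at which $\Phi_s(x)$ is at distance $r$ from $\omega(x)$. Then $s(r)\to\infty$ when $r\to0$, and
\[
\int_0^\infty f_r(\Phi_s(x))J_s\,ds\geq\frac1r\int_{s(r)}^\infty\tau_s\|X_s\|\,ds\geq\inf_{s\geq s(r)}\tau_s\longrightarrow+\infty .
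\]
By \eqref{Eflux} and Fatou's lemma, these points $x$ form a null set.

\smallskip
Steps 3 and 4 give $|E|=0$. This contradiction proves Theorem~\ref{Tsurf}.\qed

\subsection{Hyperbolic Aubry sets}
We prove Corollary~\ref{Cgen}. By \cite[Theorem 1.1]{DST}, for $f$ in an open and dense subset of $C^2(M,\R)$, the lifted Aubry set of $H+f$ is a single hyperbolic equilibrium, or a single periodic orbit that is hyperbolic in its energy level. The $\alpha$-limit set of a calibrated orbit lies in the Aubry set \cite{Fa08}. So the graph of $du$ lies in its unstable manifold, which has dimension $d$. The differential of the backward flow is bounded on each tangent space of this manifold. By \eqref{Edens} and Proposition~\ref{Pcrit}, $u$ is upper Green regular.\qed

\subsection{A counter-example of class $C^{5,\beta}$ on surfaces}
We prove Theorem~\ref{Tsharp}(a). We build a gradient flow that spreads a segment over a Cantor set of dimension close to $2$. Fix $a<4$ such that $2a-2>5+\beta$. Put $q=N^2$ and $\rho=1/(4N)$, where the integer $N$ is so large that
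\begin{equation}\label{Eparam}
q^2\rho^a>1 .
\end{equation}
Let $Q=[0,1]\times[-\frac12,\frac12]$. Choose homotheties $h_1,\dots,h_q$ of ratio $\rho$ such that the squares $Q_j=h_j(Q)$ are disjoint and lie in the interior of the right half of $Q$. Cut $[-\frac14,\frac14]$ into $q$ equal intervals, with midpoints $y_j$.

\smallskip\noindent
\textbf{The corridors.} Choose disjoint smooth embedded arcs $c_j:[0,\ell_j]\to Q$ of unit speed as follows. The arc $c_j$ begins with the segment from $(0,y_j)$ to $(\frac13,y_j)$. It ends with a horizontal segment that starts outside $Q_j$, enters it at $h_j(0,0)$ and stops at $h_j(\frac18,0)$. Apart from this, it avoids $\partial Q$, the left third of $Q$ and all the $Q_i$.

Choose a smooth function $r_j>0$ on $[0,\ell_j]$ that equals $1/(4q)$ on $[0,\frac14]$ and decreases to a small constant on $[\frac14,\frac13]$. It keeps this value until the last segment, increases to $\rho/4$ just before $c_j$ enters $Q_j$, and is constant afterwards.

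Let $\nu_j$ be the left unit normal of $c_j$. Take the small constant small enough, and the last increase close enough to $Q_j$. Then $(s,y)\mapsto c_j(s)+y\nu_j(s)$ embeds $\{|y|\leq r_j(s)\}$ onto a corridor $C_j\subset Q$. The corridors have disjoint interiors and meet $\partial Q$ only in their initial edges, and
\[
C_j\cap\bigcup_iQ_i=h_j\big([0,\tfrac18]\times[-\tfrac14,\tfrac14]\big).
\]

Let $(\Theta_t)$ be the flow on $[0,\ell_j]$ of the vector field $k=r_j'/r_j$. On $C_j$ put
\[
\eta_j=y/r_j(s),\qquad\sigma_j=\Theta_{y^2/2}(s).
\]
Then $\partial_s\sigma_j>0$ and $\partial_y\sigma_j=y\,k(s)\,\partial_s\sigma_j$, and $\sigma_j=s$ where $k(s)=0$. The coordinates $(s,y)$ are orthogonal, and they are Euclidean where $k\neq0$. Hence $\nabla\sigma_j$ does not vanish and is tangent to the level curves of $\eta_j$.

\smallskip\noindent
\textbf{The function.} Put $\delta_n=(n+2)^{-2}$ for $n\geq0$, and choose smooth functions as follows:
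\begin{itemize}
\item $\psi_j$ is $0$ on $[0,\frac1{24}]$, is $1$ on $[\ell_j-\frac\rho{24},\ell_j]$, and has a positive derivative in between;
\item $\phi_*$ is supported in the interior of $Q$ and is $1$ near all the $Q_j$;
\item $\chi_n$ is supported in $(-1,1)$, is $1$ on $[-1+\delta_n,1-\delta_n]$, and $\|\chi_n\|_{C^m}\leq C_m\delta_n^{-m}$.
\end{itemize}
Define
\[
\phi_n=\phi_*+\sum_j\chi_n(\eta_j)\big(\psi_j(\sigma_j)-\phi_*\big),
\]
where the $j$-th term vanishes near $\partial C_j$ and is extended by $0$. Then $\phi_n$ is smooth and supported in the interior of $Q$, and $\|\phi_n\|_{C^m}\leq C_m\delta_n^{-m}$. It equals $1$ on each set $h_j([\frac1{12},1]\times[-\frac12,\frac12])$.

For a word $I=(i_1,\dots,i_n)$, let $h_I=h_{i_1}\circ\dots\circ h_{i_n}$, and call $h_I(Q)$ a square of level $n$. Set
\[
f_n=\rho^{an}\sum_{|I|=n}\phi_n\circ h_I^{-1},\qquad f=\sum_{n\geq0}f_n,\qquad V=\tfrac12\|\nabla f\|^2 .
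\]
We have $\|f_n\|_{C^m}\leq C_m\rho^{(a-m)n}\delta_n^{-m}$, so $f$ is $C^3$. Since $\nabla f_n$ vanishes on the squares of level $n+2$,
\[
V=\sum_nV_n,\qquad V_n=\tfrac12\|\nabla f_n\|^2+\nabla f_n\cdot\nabla f_{n+1},
\]
and $\|V_n\|_{C^m}\leq C_m\rho^{(2a-2-m)n}\delta_n^{-m-2}$. Interpolating between $m=5$ and $m=6$, we see that the series converges in $C^{5,\beta}$.

Identify a neighborhood of $Q$ with a disc of the surface, and extend its flat metric to the surface. Then $H=\frac12\|p\|^2-V$ is $C^{5,\beta}$ and $u=-f$ is a classical solution. The maps $\Phi_s$ form the flow of $\nabla f$.

\smallskip\noindent
\textbf{The orbits.} A level curve $\{\eta_j=\eta^{(0)}\}$ enters $Q_j$ at $h_j(0,\eta^{(0)}/4)$. It continues as the level curve, of value $\eta^{(1)}$ say, of one of the corridors $h_j(C_i)$, and so on. The map $\eta^{(n)}\mapsto\eta^{(n+1)}$ of $[-1,1]$ has $q$ full affine branches of slope $q$, so it preserves the Lebesgue measure. As $\sum\delta_n<1$, the conditions
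\[
|\eta^{(n)}|<1-\delta_n\qquad\text{for all }n\geq0
\]
hold for a set of values $\eta^{(0)}$ of positive measure. Fix such a curve. Its $n$-th piece is the part that runs from the relative abscissa $\frac1{16}$ in its square of level $n$ to the relative abscissa $\frac1{16}$ in its square of level $n+1$.

Near this piece, $f_n$ has the form $\rho^{an}\psi_j(\sigma_j)\circ h_I^{-1}$, with $\psi'_j(\sigma_j)\geq c$. The only other terms of $f$ that are not locally constant are $f_{n-1}$, at the beginning of the piece, and $f_{n+1}$, at its end. At these places the level curves are horizontal, and these terms are locally nondecreasing functions of the abscissa alone. So, near the piece, $\nabla f$ is tangent to the level curves and $\|\nabla f\|\geq c\rho^{(a-1)n}$. The curve is therefore an orbit of $\nabla f$, and it crosses its $n$-th piece in time at most $C\rho^{(2-a)n}$. It tends to a zero of $\nabla f$, so these pieces make up a whole positive orbit.

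Let $x$ be on the piece of index $0$, and let $\xi=d\eta^{(0)}(x)$. When $\Phi_s(x)$ is on the $n$-th piece, $\eta^{(n)}\circ\Phi_s-q^n\eta^{(0)}$ is constant near $x$. Hence $\|\xi_s\|=q^{-n}\|d\eta^{(n)}\|\leq C(q\rho)^{-n}$, and by \eqref{Eparam}
\[
\int_0^\infty\|\xi_s\|^2ds\leq C\sum_n\rho^{(2-a)n}(q\rho)^{-2n}=C\sum_n(q^2\rho^a)^{-n}<\infty .
\]
These points $x$ fill a set of positive area, which lies in $B$ by Proposition~\ref{Pcrit}. Their orbits tend to $F$ without meeting it. Proposition~\ref{Psingle} below provides $v$.\qed

\subsection{Smooth counter-examples in dimension at least three}\label{sshigh}
We prove Theorem~\ref{Tsharp}(b). The Plykin map sends a closed $2$-disc into its interior and has a transitive hyperbolic attractor with a one-dimensional unstable bundle \cite[\S17.2]{KH}. We may take it orientation preserving. Its product with a linear contraction of $\R^{d-3}$ is isotopic to the inclusion. So the suspension can be realized in $D^{d-1}\times\T$, which embeds in $M$. We obtain a smooth vector field $\Xi$ on $M$ such that the flow of $-\Xi$ has a transitive hyperbolic attractor $\Lambda$, with a nonzero unstable bundle and an open basin $O\neq\Lambda$.

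When $M=\T^d$, with last coordinate $\theta$, we arrange that $d\theta(\Xi)=1$ everywhere. We then choose a metric for which $\Xi$ is unitary and orthogonal to $\ker d\theta$.

Fix a periodic orbit $P\subset\Lambda$ and a smooth function $g:M\to[0,\frac12]$ comparable to $\dist(\cdot,P)^2$. For a constant $A>0$ to be chosen, put
\[
H_0(x,p)=\tfrac12\|p\|^2+(1-g)\,p(\Xi),\qquad H(x,p)=H_0(x,p+A\,dg).
\]
We study $H$ through the change of unknown $w=u+Ag$.

\smallskip\noindent
\textbf{Problem (2).} The function $0$ is a weak K.A.M. solution of $H_0$, and its backward maps form the flow of $-(1-g)\Xi$. At $x\in O$, let $\xi\neq0$ vanish on the tangent space of the weak stable leaf. Then $\xi_s$ decays exponentially, so $O\subset B$. Proposition~\ref{Psingle} below applies to $O\setminus\Lambda$, with $Z_0=\Lambda$.

\smallskip\noindent
\textbf{Problem (1).} The function $w_\lambda=u_\lambda+Ag$ is the discounted solution for the Lagrangian $L_\lambda=\frac12\|\dot x-(1-g)\Xi\|^2+\lambda Ag$. So $w_\lambda\geq0$. Following $P$, and then reaching $x$ in unit time, gives $w_\lambda\leq C_0(1+\lambda A)g$, where $C_0$ does not depend on $A$ or $\lambda$. Take $A=4C_0$ and $\lambda\leq1/A$, so that $w_\lambda\leq Ag/2$. Along a backward minimizer $\gamma$ with momentum $p$,
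\[
\frac d{ds}w_\lambda(\gamma(-s))=\lambda w_\lambda-L_\lambda\leq-\tfrac12\big(\lambda Ag+\|p\|^2\big).
\]
Thus $g+\|p\|^2$ is integrable along the orbit. Being uniformly continuous, it tends to $0$. So the backward orbit converges to $\tilde P=P\times\{0\}$.

\smallskip\noindent
\textbf{Problem (3).} On $\T^d$, for $c>0$,
\[
H_0(x,p+c\,d\theta)-c-\tfrac12c^2=\tfrac12\|p\|^2+(1-g+c)\,p(\Xi)-cg .
\]
The corresponding Lagrangian $\frac12\|\dot x-(1-g+c)\Xi\|^2+cg$ is nonnegative and vanishes along $P$, so its critical value is $0$. Let $w_c$ be a weak K.A.M. solution for it that vanishes on $P$. Calibrated curves have bounded action. So again every backward calibrated orbit converges to $\tilde P$, and $w_c\geq0$. We choose $c_n\to0$ such that $(w_{c_n})$ converges uniformly.

\smallskip\noindent
\textbf{Conclusion for (1) and (3).} Let $w_n$ stand for $w_{\lambda_n}$, with $\lambda_n\to0$, or for $w_{c_n}$. Let $w$ be its limit, and $\varphi^n$ the associated flow. The weak K.A.M. solution $w$ of $H_0$ is nonnegative, vanishes on $P$, and is nonincreasing along the orbits of $\Xi$. By transitivity it vanishes on $\Lambda$, and then on $O$.

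The differential of the backward flow of $H_0$ along $\tilde\Lambda=\Lambda\times\{0\}$ is block triangular. Its diagonal blocks are the differential of the flow of $-(1-g)\Xi$ and its inverse transpose. It is therefore partially hyperbolic, with a $2$-dimensional center and two strong bundles of dimension $d-1$. The expanded bundle contains the unstable bundle of $\Lambda$, which is tangent to the zero section. This has two consequences for large $n$.

First, consider $\tilde P$ as an orbit of $\varphi^n$, of period $T_n$. It has $d-1$ strongly expanding and $d-1$ strongly contracting multipliers. As the flow is conformally symplectic, the other two are $1$ and $e^{-\lambda_nT_n}$, where $\lambda_n=0$ in problem (3). So $\tilde P$ is hyperbolic, within its energy level if $\lambda_n=0$, and its $d$-dimensional unstable manifold contains the graph of $dw_n$. By \eqref{Edens}, $(D\varphi^n_{-s})_{s\geq0}$ is bounded on $\Pi_{w_n}(x)$ for almost every $x$.

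Second, there is an open cone field around the expanded bundle, on a neighborhood $\mathcal V$ of $\tilde\Lambda$, that is preserved and expanded by $D\varphi^n_{-T}$ for a fixed $T$. After shrinking $\mathcal V$, there is $\eps_0>0$ such that every Lagrangian plane over $\mathcal V$ whose height has norm less than $\eps_0$ contains a nonzero vector of the cone.

Now $dw_n\to0$ uniformly near $\Lambda$, by \S\ref{sssc}. So the velocities of the minimizers converge there uniformly to $(1-g)\Xi$. Let $O'$ be a small trapping neighborhood of $\Lambda$ whose boundary is transverse to $\Xi$. For large $n$ and $x\in O'\cap R(w_n)$, the backward orbit of $(x,dw_n(x))$ stays in $\mathcal V$. The two consequences together give $\|D^2w_n\|\geq\eps_0$ almost everywhere on $O'$, whereas $D^2w=0$ there.\qed

\subsection{A solution that is upper but not lower Green regular}
We prove Proposition~\ref{Pques}. Take the time-one map of a Morse-Smale gradient flow on $\T^2$ with a single sink, and replace it near the sink by the Plykin map of a disc. The new diffeomorphism is isotopic to the identity. Its nonwandering set consists of the attractor and of finitely many hyperbolic periodic sources and saddles. Let $\Xi$ be its suspension vector field on $\T^3$, let $H=\frac12\|p\|^2+p(\Xi)$, and let $u=0$.

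The attractor has measure zero \cite{BR}, and so do the unstable manifolds of the saddle orbits. Every other point tends in negative time to a repelling periodic orbit, and $(Y_s)$ is bounded at such a point. So $u$ is upper Green regular.

The map $(x,p)\mapsto(x,-p)$ conjugates the flow of $H$ to the reversed flow of $\frac12\|p\|^2-p(\Xi)$. It preserves the zero section and exchanges $G_-$ and $G_+$. As in Problem (2) of \S\ref{sshigh}, the bundle $G_+$ of the latter Hamiltonian differs from the tangent space of the zero section over the whole basin of the attractor. So $u$ is not lower Green regular.\qed

\section{Proof of the $C^2$ convergence}\label{Sconv}

We prove Theorem~\ref{Tconv}. A superscript $n$ refers to $u_n$ and to the flow of $(H_n,\lambda_n)$. For each fixed time, these flows converge to that of $H$ in the $C^1$ topology near $\cK$.

Choose $s\in(0,1)$ so small that $b_s$ is invertible and $G_s\geq(K+2)\Id$ on $\cK$. We also require that the monotone function $r\mapsto|A_r|$ be continuous at $s$. Put $z_n=(x,du_n(x))$, $z=(x,du(x))$ and
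\[
\Sigma_n(x)=G^n_s(z_n)-D^2u_n(x),\qquad\Sigma(x)=G_s(z)-D^2u(x).
\]
For large $n$ we have, almost everywhere,
\begin{equation}\label{Eunif}
\Sigma_n\geq\Id,\qquad\Sigma\geq\Id,\qquad\|G_s^n(z_n)\|\leq C,\qquad|\det b_s^n(z_n)|\geq c .
\end{equation}

\begin{lemma}\label{Llow}
For almost every $x$, $\Sigma_n(x)\geq\Sigma(x)-o(1)\Id$ and $\liminf J_s^n(x)\geq J_s(x)$.
\end{lemma}

\begin{proof}
Let $x\in R(u)\setminus B$ belong to $R(u_n)$ for all large $n$. Then $z_n\to z$ by \S\ref{sssc}. Fix $r>0$. The definition of an approximating sequence, with $t=r+1$, and \eqref{Ecomp} give
\[
D^2u_n(x)\leq G_r^n(z_n)\longrightarrow G_r(z).
\]
Since $G_r(z)\to D^2u(x)$ when $r\to\infty$, we get $D^2u_n(x)\leq D^2u(x)+o(1)\Id$. We also have $G_s^n(z_n)\to G_s(z)$ and $b_s^n(z_n)\to b_s(z)$. Both claims follow, the second by \eqref{Ejac}.
\end{proof}

\begin{lemma}\label{Lup}
$\limsup\int_MJ_s^n\leq\int_MJ_s<\infty$.
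\end{lemma}

\begin{proof}
Write $u_n=T_1^{H_n,\lambda_n}v_n$ with $v_n\to u$. By \S\ref{ssapriori}, every sequence of minimizers for these problems has a $C^1$-convergent subsequence. Passing to the limit in \eqref{ELO} shows that its limit is calibrated by $u$. So every neighborhood of the compact set $A_s$ contains $\Phi_s^n(R(u_n))$ for large $n$. By \eqref{Earea},
\[
\limsup\int_MJ_s^n\leq|A_s| .
\]
For $\eps>0$, we have $A_{s+\eps}\subset\Phi_s(A_\eps)$. The map $\Phi_s$ is Lipschitz on $A_\eps$, so it sends $A_\eps\setminus R(u)$ to a null set. Hence
\[
|A_{s+\eps}|\leq|\Phi_s(R(u))|=\int_MJ_s\leq|M| .
\]
We let $\eps\to0$ and use the choice of $s$.
\end{proof}

By Lemma~\ref{Llow} and dominated convergence, $\int(J_s-J_s^n)^+\to0$. Since
\[
\int|J_s^n-J_s|=\int(J_s^n-J_s)+2\int(J_s-J_s^n)^+,
\]
Lemma~\ref{Lup} shows that $J^n_s\to J_s$ in $L^1$.

Every subsequence has a further subsequence along which $J_s^n\to J_s$ almost everywhere. Along it, $\det\Sigma_n\to\det\Sigma$ almost everywhere. By Lemma~\ref{Llow}, the eigenvalues of $\Sigma^{-1/2}\Sigma_n\Sigma^{-1/2}$ are at least $1-o(1)$. Their product tends to $1$, so each of them tends to $1$. Thus $\Sigma_n\to\Sigma$, and $D^2u_n\to D^2u$, almost everywhere along this subsequence. It follows that the whole sequence $(D^2u_n)$ converges in measure to $D^2u$.

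Since $\Sigma_n\geq\Id$, every minor of $\Sigma_n$ in an orthonormal frame is bounded in absolute value by $\det\Sigma_n$, and $\det\Sigma_n\geq1$. Expanding the minors of $D^2u_n=G_s^n(z_n)-\Sigma_n$ and using \eqref{Eunif}, we find
\[
\|\wedge^kD^2u_n\|\leq C\det\Sigma_n\leq C'J_s^n\qquad(1\leq k\leq d).
\]
The right-hand side converges in $L^1$, so the left-hand side is uniformly integrable. Vitali's convergence theorem ends the proof.\qed

\section{Proof of the converse}\label{Sconverse}

\subsection{Initial data with isolated minima}
Let $u$ be a weak K.A.M. solution. Fix $\ell$ larger than a common Lipschitz constant of the functions $u+a_t(\cdot,x)$, for $t\geq1$ and $x\in M$. For a nonempty closed set $Z$, put
\[
v_Z=u+\ell\dist(\cdot,Z).
\]
For $t\geq1$, every minimizer for $T_tv_Z$ starts in $Z$. Otherwise, moving its initial point to a nearest point of $Z$ would lower the cost.

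\begin{lemma}\label{Llock}
Let $t\geq1$ and $\eps>0$. Let $E\subset R(u)$ be compact and nonempty, and let $U$ be an open set that contains $\Phi_t(E)$. There is a finite set $N\subset U$ such that, for every closed set $Z$ with $Z\cap U=N$,
\[
D^2T_tv_Z(x)\geq G_+(x,du(x))-\eps\Id\qquad\text{for almost every }x\in E .
\]
\end{lemma}

\begin{proof}
Choose $N\subset U$ finite, with every point of $\Phi_t(E)$ within distance $\delta$ of $N$. For $x\in E$, the calibrated curve gives $T_tv_Z(x)\leq u(x)+\ell\delta$. Since $v_Z\geq u$, every minimizer $\gamma$ for $T_tv_Z(x)$ satisfies
\[
u(\gamma(-t))+\int_{-t}^0L(\gamma,\dot\gamma)\,ds\leq u(x)+\ell\delta .
\]
When $\delta\to0$, the limits of such curves are calibrated, and only one calibrated curve of duration $t$ ends at a given point of $E$. By compactness, the end point $z$ of the orbit of $\gamma$ is therefore close to $(x,du(x))$, uniformly in $x\in E$ and in $Z$. So, for small $\delta$, we have $\gamma(-t)\in U\cap Z=N$, the space $G_t(z)$ is transverse to the vertical, and
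\[
G_t(z)\geq G_t(x,du(x))-\eps\Id\geq G_+(x,du(x))-\eps\Id .
\]
Over $E$, the graph of $dT_tv_Z$ lies in the finitely many submanifolds $\varphi_t(T_y^*M)$, $y\in N$. By \eqref{Edens}, $D^2T_tv_Z(x)=G_t(z)$ almost everywhere on $E$.
\end{proof}

We must also make sure that $v_Z$ stays in the basin of $u$. Call an open set \emph{thin} if none of its connected components contains a calibrated curve of duration $1$. A union of pairwise disjoint thin sets is thin.

\begin{lemma}\label{Lthin}
If $M\setminus Z$ is contained in a thin set, then $v_Z\in\cS(u)$.
\end{lemma}

\begin{proof}
Let $\gamma:(-\infty,0]\to M$ be calibrated, with $\gamma(0)=x$. There are arbitrarily large $s$ such that $\gamma(-s)\in Z$, and for these $T_sv_Z(x)=u(x)$. Since $(T_sv_Z)$ converges \cite{Fa98}, its limit is $u$.
\end{proof}

\begin{lemma}\label{Lbad}
Let $E\subset B\setminus F$ be compact, with $|E|>0$ and $\|G_+-D^2u\|\geq2\kappa>0$ on $E$. Let $t\geq1$, and let $O$ be an open set that contains $\Phi_t(E)$. There are a thin set $U\subset O$ and a finite set $N\subset U$ such that, for every closed set $Z$ with $Z\cap U=N$,
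\begin{equation}\label{Ebad}
\big|\{\|D^2T_tv_Z-D^2u\|\geq\kappa\}\big|\geq|E|/2 .
\end{equation}
\end{lemma}

\begin{proof}
The compact set $\Phi_t(E)$ is disjoint from $F$. All the small enough balls centered on it are thin. Otherwise a limit would give a constant calibrated curve, hence a point of $F$, in $\Phi_t(E)$.

Since $J_t>0$, \eqref{Earea} shows that the image by $\Phi_t$ of the volume on $E$ is absolutely continuous. By Vitali's covering theorem, there are finitely many disjoint thin balls in $O$ whose union $U$ satisfies $|E\cap\Phi_t^{-1}(U)|>|E|/2$. Apply Lemma~\ref{Llock}, with $\eps=\kappa$, to a compact subset of $E\cap\Phi_t^{-1}(U)$ of measure at least $|E|/2$. On that subset, the nonnegative form $G_+-D^2u$ has an eigenvalue at least $2\kappa$, and \eqref{Ebad} follows.
\end{proof}

\begin{prop}\label{Psingle}
Let $Z_0\subset M$ be compact. Suppose that, for $x$ in a subset of $B$ of positive measure, $\dist(\Phi_t(x),Z_0)$ is positive for all $t$ and tends to $0$. Then there is $v\in\cS(u)$ such that $D^2T_tv$ does not converge in measure to $D^2u$.
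\end{prop}

\begin{proof}
By Egorov's theorem and \eqref{EBF}, this subset contains a set $E$ as in Lemma~\ref{Lbad} on which the convergence is uniform. We can then choose $t_k\to\infty$ and $r_k\downarrow0$ such that
\[
\Phi_{t_k}(E)\subset O_k=\{r_{k+1}<\dist(\cdot,Z_0)<r_k\}.
\]
Lemma~\ref{Lbad} gives sets $N_k\subset U_k\subset O_k$, and the $U_k$ are pairwise disjoint. The set $Z=M\setminus\bigcup_k(U_k\setminus N_k)$ is closed, and $Z\cap U_k=N_k$ for every $k$. By Lemma~\ref{Lthin}, $v_Z\in\cS(u)$, and \eqref{Ebad} holds at all the times $t_k$.
\end{proof}

\subsection{Proof of Theorem~\ref{Tiff}}
Theorem~\ref{Tconv} says that (i) implies (ii).

Assume (ii), and take $v_n\in\cS(u)$ and $t_n\to\infty$. The functions $T_1v_n$ are uniformly Lipschitz. Each of them equals $u$ somewhere, since otherwise the limit of $T_tv_n$ would be strictly above or strictly below $u$. So a subsequence of $(T_1v_n)$ converges uniformly to some $v$. As $T_t$ is non-expansive, $v\in\cS(u)$, and along this subsequence we have, for every fixed $t\geq0$,
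\[
\|T_{t_n-t}v_n-u\|_\infty\leq\|T_1v_n-v\|_\infty+\|T_{t_n-t-1}v-u\|_\infty\longrightarrow0 .
\]
So this subsequence of $(T_{t_n}v_n)$ is approximating, and it converges for $d_{2,1}$. This proves (iii).

Assume that (i) fails. By \eqref{EBF}, there are $E$ and $\kappa$ as in Lemma~\ref{Lbad}. For each $t\geq1$, apply that lemma with $O=M$ and take $Z=(M\setminus U)\cup N$. Then $v_Z\in\cS(u)$ and $d_{2,1}(T_tv_Z,u)\geq\kappa|E|/2$. So (iii) fails.

Clearly (iii) implies (iv). It remains to show that (iv) fails when $|B|>0$, under either of the additional hypotheses. If $d=1$, then $|B|=0$ by \eqref{EBF}, \eqref{EYX} and Proposition~\ref{Pcrit}, so there is nothing to prove. If $d=2$, Step 1 of \S\ref{sssurf} shows that Proposition~\ref{Psingle} applies with $Z_0=F$. If the projected Aubry set has measure zero, we take it as $Z_0$. Indeed, backward calibrated curves converge to it, and the graph of $du$ over it is invariant by the flow \cite{Fa08}. So the backward orbit of a point of $B\setminus Z_0$ tends to $Z_0$ without meeting it.\qed

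\end{document}
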